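\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\EM}{\mathrm{em}}
\newcommand{\ES}{\mathrm{es}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pol}{\mathsf{e}}
\newcommand{\oh}{\hat{\omega}}

\begin{document}

\title{Manley--Rowe relations for gravitational waves and plasma waves\\ in a hot Vlasov plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resonant interaction of a gravitational wave with an electromagnetic and an electrostatic wave is studied in a relativistic Vlasov plasma. The Manley--Rowe relations for this process have previously been established only at zero temperature, and have been reported to fail otherwise. By expanding the particle orbits, it is shown that at any temperature the three coupled equations contain a single coefficient, up to complex conjugation, and this coefficient is given explicitly. Furthermore, the decay of the gravitational wave always involves resonant particles. When these are included, an energy conservation law and a manifestly positive growth rate are obtained for arbitrary temperature. The symmetry of the coupling is also shown to hold in anisotropic and magnetized plasmas without resonant particles.
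\end{abstract}

\section{Introduction}

The exchange of energy between gravitational waves (GWs) and plasmas has been studied in many settings. The linear theory has been developed kinetically for magnetized plasmas \cite{Servin2001,Forsberg2010}, and more recently in variational and gauge invariant form \cite{Garg2020,Garg2023,Bourscheidt}. Conversion to other frequencies requires nonlinear mechanisms. These have mostly been treated with fluid or dielectric models, see e.g.\ the works on the excitation of Alfv\'en waves \cite{Servin2000,Kallberg2004}, on parametric amplification of electromagnetic (EM) waves \cite{Brandenberger,Mahajan} and on chiral magnetohydrodynamics \cite{Pandey}. In thermal field theory the kinetic equation has been used to compute the three-graviton function \cite{Brandt}, and the spontaneous production of gravitons by screened scattering has been calculated for the early universe \cite{Ghiglieri} and for supernovae \cite{Xu}.

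The basic kinetic example of a coherent nonlinear process is the decay of a GW into an EM wave and an electrostatic (ES) wave. It was introduced by Brodin and Marklund \cite{BM1999}, who computed the coupling coefficients of the two plasma waves. They concluded that the Manley--Rowe relations \cite{Weiland} hold only in a cold plasma, so that the process cannot in general be viewed as the decay of a graviton into a photon and a plasmon. Brodin, Forsberg, Marklund and Eriksson \cite{BFME} simplified the coefficients by means of a tetrad description, added the back-reaction on the GW, and deduced energy conservation in the cold limit. Whether the coefficients are symmetric at finite temperature, and whether the growth rate is positive in general, was left undecided. To our knowledge these questions have remained open.

In the present paper we answer both questions for arbitrary temperature. We first show that a single coefficient governs all three waves, and compute it for any number of species and for both GW polarizations. Symmetric coefficients do not settle the matter, however, since the ES decay product is necessarily subluminal and thus resonates with particles in any thermal plasma. We therefore carry the expansion one order further. This gives the form that the Manley--Rowe relations take in a hot plasma, together with a growth rate that is valid also for strong Landau damping. Finally, the symmetry is extended to anisotropic and magnetized plasmas.

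Our tools come from electromagnetic plasma theory. The expansion in particle displacements goes back to Low \cite{Low}, and has been used for wave coupling in Refs.\ \cite{Galloway,Boyd}; see also Refs.\ \cite{Larsson,Melrose} for symmetric and covariant response functions. The treatment of a beat wave as an effective linear wave is the idea behind oscillation-centre theory \cite{Johnston}, and the interference between direct and screened scattering is familiar from Ref.\ \cite{Tsytovich}. For GWs, a Lagrangian of this kind has been worked out to quadratic order by Garg and Dodin \cite{Garg2020,Garg2023}. Here the cubic and quartic orders are needed.

\section{Basic equations in the orbit formalism}

We adopt the model of Refs.\ \cite{BM1999,BFME}, i.e.\ a homogeneous collisionless plasma in the lowest order high-frequency approximation. The background is then flat, and the only metric perturbation to be kept is the resonant GW, which can be put in the transverse and traceless gauge \cite{Servin2003}. The mean curvature and the non-resonant metric perturbations are dropped. We use $c=\varepsilon_0=k_B=1$, $\kappa=8\pi G$ and the signature $(-+++)$. Three-vectors are written in bold face, and a dot between four-vectors denotes the Minkowski product.

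For a GW propagating along $z$ we write $g_{ab}=\eta_{ab}+h\,\pol_{ab}$. The nonzero components of the polarization tensor are $\pol_{xy}=\pol_{yx}=1$ for the $\times$-polarization and $\pol_{xx}=-\pol_{yy}=1$ for the $+$-polarization. The Einstein equations give \cite{Servin2003}
\begin{equation}
(\partial_t^2-\partial_z^2)h=\kappa\,\pol_{ab}\,\delta T^{ab},
\label{EFE}
\end{equation}
and the energy density of the GW is the mean of $(\partial_th)^2/2\kappa$. The Maxwell equations and the field part of $\delta T^{ab}$ both follow from the Lagrangian density
\begin{equation}
-\tfrac14\sqrt{-g}\,F_{ab}F^{ab}=\tfrac12(E^2-B^2)-\tfrac12h\,(\mathbf{E}\cdot\pol\cdot\mathbf{E}+\mathbf{B}\cdot\pol\cdot\mathbf{B})+O(h^2),
\label{Maxwell}
\end{equation}
where $\mathbf{E}$ and $\mathbf{B}$ are the coordinate components of $F_{ab}=\partial_aA_b-\partial_bA_a$.

The Vlasov equation, whether written in a coordinate frame or in a tetrad, states that the distribution function is constant along the orbits of
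\begin{equation}
L=\tfrac12m\,g_{ab}\dot x^a\dot x^b+qA_a\dot x^a ,
\label{Lpart}
\end{equation}
where the overdot is the derivative with respect to proper time $\tau$. Each species $s$ has density $n_s$ and an unperturbed distribution $f_s(\mathbf{p})$, which is smooth, rapidly decreasing and normalized to unity. The background carries no net charge or current. We introduce the average
\begin{equation}
\langle X\rangle=\sum_sn_s\int X\,f_s\,\frac{d^3p}{\gamma},
\end{equation}
and suppress the species index where possible. Until Sec.\ \ref{sec:mag} there is no external magnetic field. The unperturbed orbits are then straight lines $y(\tau)$ with four-velocity $u=\gamma(1,\bv)$, which fill space-time uniformly. Writing the perturbed orbits as $x=y+\xi(y,u)$, the moments of the solution to the Vlasov equation are
\begin{equation}
\sqrt{-g}\,\big\{j^a,\;T^{ab}_{\rm part}\big\}=\Big\langle\int\big\{q\dot x^a,\;m\dot x^a\dot x^b\big\}\,\delta^4(x-y-\xi)\,d^4y\Big\rangle .
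\label{moments}
\end{equation}

Next we let the fields be a sum of waves with four-vectors $K_j=(\omega_j,\bk_j)$, potential amplitudes $a_j$ and metric amplitudes $\hh_j$. The complex conjugate of wave $j$ is counted as a separate wave, denoted $\bar\jmath$. Causality is imposed by adding $i\eta$, with $\eta\to0^+$, to the frequency of each driving wave. The Lagrangian (\ref{Lpart}) is exactly linear in the fields,
\begin{equation}
L=\tfrac12m\,\dot x\cdot\dot x+\sum_jL_j,\qquad L_j=\ell_j(\dot x)\,e^{iK_j\cdot x},\qquad \ell_j(u)=q\,a_j\cdot u+\tfrac12m\,u\cdot\hh_j\cdot u .
\end{equation}
To find the source produced jointly by the waves $1,\dots,n-1$, we project it on a test wave $n$ with $K_n=-(K_1+\dots+K_{n-1})$. When the delta function in (\ref{moments}) is expanded in $\xi$, each derivative gives a factor $-iK_n$, and the series sums to $\exp(iK_n\cdot\xi)$. For this part of the source we thus have
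\begin{equation}
\sqrt{-g}\,\big(a_{na}j^a+\tfrac12\hh_{nab}T^{ab}_{\rm part}\big)e^{iK_n\cdot x}=\langle M_{1\dots n}\rangle ,
\label{projection}
\end{equation}
where $M_{1\dots n}$ is the part of $L_n(y+\xi,u+\dot\xi)$ that is linear in each of the $n-1$ driving amplitudes. Currents and stresses are in this way described by the same quantity.

Let $\xi_J$ be the displacement driven by a set $J$ of waves, with total wave vector $K_J$. We put $\sigma_J=K_J\cdot u$, so that the velocity amplitude is $w_J=i\sigma_J\xi_J$. Primes on $L_j$ will denote variations about the unperturbed orbit. Furthermore, let $\zeta$ be an arbitrary displacement with wave vector $-K_J$ and velocity amplitude $w=i\sigma\zeta$, where $\sigma=-\sigma_J$. We contract the equation of motion with $\zeta$. The phases cancel, so total derivatives vanish, and the first three orders are
\begin{align}
m\,w\cdot w_1+L_1'[\zeta]&=0,\label{EL1}\\
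m\,w\cdot w_{12}+L_1''[\zeta,\xi_2]+L_2''[\zeta,\xi_1]&=0,\label{EL2}\\
m\,w\cdot w_{123}+\sum_{\rm cyc}\big(L_1'''[\zeta,\xi_2,\xi_3]+L_1''[\zeta,\xi_{23}]\big)&=0 .\label{EL3}
\end{align}
With $\partial=\partial/\partial u$, acting on the four components of $u$ as independent variables, Eq.\ (\ref{EL1}) gives
\begin{equation}
w_j=\mathcal{W}(K_j,\ell_j),\qquad \mathcal{W}(K,\ell)\equiv\frac1m\Big(\frac{K\ell}{K\cdot u}-\partial\ell\Big).
\label{w1}
\end{equation}
The second variation in (\ref{EL2}) is
\begin{equation}
L_1''[\zeta,\xi_2]=\frac{(K_1\cdot w)(K_1\cdot w_2)}{\sigma\sigma_2}\,\ell_1+\frac{K_1\cdot w}{\sigma}\,w_2\cdot\partial\ell_1+\frac{K_1\cdot w_2}{\sigma_2}\,w\cdot\partial\ell_1+m\,w\cdot\hh_1\cdot w_2 .
\end{equation}
We eliminate $\partial\ell_1$ by means of (\ref{w1}). The terms containing $\ell_1$ are then proportional to $\sigma+\sigma_1+\sigma_2=0$, and what remains is
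\begin{equation}
L_1''[\zeta,\xi_2]=m\Big(w\cdot\hh_1\cdot w_2-\frac{K_1\cdot w}{\sigma}\,w_1\cdot w_2-\frac{K_1\cdot w_2}{\sigma_2}\,w_1\cdot w\Big).
\label{second}
\end{equation}

We can now compute the responses. From (\ref{EL1}) the linear one is
\begin{equation}
M_{12}=L_2'[\xi_1]=-m\,w_1\cdot w_2 .
\label{M2}
\end{equation}
At the next order we use (\ref{EL1}) with $\zeta=\xi_{12}$, followed by (\ref{EL2}) with $\zeta=\xi_3$, and obtain
\begin{equation}
M_{123}=L_3''[\xi_1,\xi_2]+L_3'[\xi_{12}]=L_3''[\xi_1,\xi_2]-m\,w_3\cdot w_{12}=\sum_{\rm cyc}L_1''[\xi_2,\xi_3].
\label{M3a}
\end{equation}
Inserting (\ref{second}) and using $K_1+K_2+K_3=0$, this becomes
\begin{equation}
M_{123}=m\sum_{\rm cyc}\Big(w_2\cdot\hh_1\cdot w_3+\frac{K_1\cdot w_1}{\sigma_1}\,w_2\cdot w_3\Big).
\label{M3}
\end{equation}
Equation (\ref{M3}) does not distinguish the test wave from the driving waves. It holds for each particle velocity separately and for complex frequencies, so that the temperature plays no role in the symmetry.

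Finally, we have $M_{1234}=L_4'''[\xi_1,\xi_2,\xi_3]+\sum_{\rm cyc}L_4''[\xi_1,\xi_{23}]+L_4'[\xi_{123}]$. The last term equals $-m\,w_4\cdot w_{123}$, which is given by (\ref{EL3}). The second variations can then be combined in pairs, since $L_4''[\xi_1,\xi_{23}]+L_1''[\xi_4,\xi_{23}]=-m\,w_{14}\cdot w_{23}$ by (\ref{EL2}). The result is again fully symmetric,
\begin{equation}
M_{1234}=\sum_{j=1}^4L_j'''-m\,(w_{12}\cdot w_{34}+w_{13}\cdot w_{24}+w_{14}\cdot w_{23}),
\label{M4}
\end{equation}
where $L_j'''$ is evaluated on the linear displacements of the other three waves.

\section{Wave-wave interaction}
\label{sec:ww}

We now take the distributions to be isotropic, and consider a GW, an EM wave and an ES wave that are matched according to
\begin{equation}
K_\g=\omega_\g(1,\hat{\mathbf z})=K_\EM+K_\ES .
\label{matching}
\end{equation}
The fields are written $h=\tilde h\exp(iK_\g\cdot x)+{\rm c.c.}$ and $\mathbf{E}_j=\tilde E_j\bn_j\exp(iK_j\cdot x)+{\rm c.c.}$, where the $\bn_j$ are real unit vectors and c.c.\ is the complex conjugate. There is no linear coupling between the GW and the EM field, since $\pol\cdot\bk_\g$ and the trace of $\pol$ both vanish. We define $\oh_j=\omega_j-\bk_j\cdot\bv$ and, for the plasma waves, $\mathbf{b}_j=\bk_j\times\bn_j/\omega_j$ and $\bF_j=\bn_j+\bv\times\mathbf{b}_j$. Equation (\ref{w1}) then gives
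\begin{equation}
w_j=\frac{iq\tilde E_j}{m\oh_j}\,(\bv\cdot\bn_j,\;\bF_j),\qquad
w_\g=-\gamma\tilde h\Big[(0,\;\pol\cdot\bv)+\frac{\bv\cdot\pol\cdot\bv}{2(1-v_z)}\,(1,\hat{\mathbf z})\Big].
\label{wexplicit}
\end{equation}
Adding the vacuum term to (\ref{M2}), we recover the usual dispersion functions
\begin{align}
D_\EM(\omega,k)&=1-\frac{k^2}{\omega^2}-\Big\langle\frac{q^2}{m\omega^2}\Big[1+\frac{(k^2-\omega^2)(\bv\cdot\bn)^2}{\oh^2}\Big]\Big\rangle,\label{Dem}\\
D_\ES(\omega,k)&=1-\Big\langle\frac{q^2}{m}\,\frac{1-(\bk\cdot\bv)^2/k^2}{\oh^2}\Big\rangle .\label{Des}
\end{align}
The EM wave is superluminal. Hence $\oh_\EM$ and $\oh_\g$ never vanish, and since $1-|\bv|\ge1/2\gamma^2$ they cause no convergence problems. The only possible pole is at $\oh_\ES=0$.

Next we evaluate (\ref{M3}) for the waves $\bar\g$, em and es. From (\ref{wexplicit}) we have $K_\g\cdot w_\g=0$ and
\begin{equation}
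\frac{K_j\cdot w_j}{\sigma_j}=-\frac{iq\tilde E_jd_j}{m\gamma\oh_j^2},\qquad
w_\g^*\cdot w_j=-\frac{iq\gamma\,\tilde h^*\tilde E_jS_j}{m\oh_j},
\label{products}
\end{equation}
where
\begin{equation}
d_j=\bk_j\cdot\bF_j-\omega_j\bv\cdot\bn_j,\qquad
S_j=\bv\cdot\pol\cdot\bF_j+\frac{\bv\cdot\pol\cdot\bv}{2(1-v_z)}\,(F_{jz}-\bv\cdot\bn_j).
\end{equation}
Together with the cubic part of (\ref{Maxwell}), which is also common to the three field equations, the total response is $-C\tilde h^*\tilde E_\EM\tilde E_\ES$. The coupling coefficient is
\begin{equation}
C=\bn_\EM\cdot\pol\cdot\bn_\ES+\mathbf{b}_\EM\cdot\pol\cdot\mathbf{b}_\ES
+\Big\langle\frac{q^2}{m\,\oh_\EM\oh_\ES}\Big(\bF_\EM\cdot\pol\cdot\bF_\ES+\frac{d_\EM S_\ES}{\oh_\EM}+\frac{d_\ES S_\EM}{\oh_\ES}\Big)\Big\rangle ,
\label{C}
\end{equation}
defined with $\omega_\ES\to\omega_\ES+i0$. For a longitudinal wave $\mathbf{b}_\ES=0$, but (\ref{C}) is valid for any polarizations.

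The sources for the two plasma waves involve the set $\g$, $\overline{\EM}$, $\overline{\ES}$. Since (\ref{M3}) is unchanged when all $K_j$ are reversed, they contain the same real integrand as (\ref{C}), and only the contour has to be decided. In the ES equation the driven frequency is $\omega_\ES+i0$, which gives $C$. In the EM equation the driving wave $\overline{\ES}$ has the frequency $-\omega_\ES+i0$, which gives $C^*$. Letting the amplitudes depend slowly on time, with $D_\EM=0$, ${\rm Re}\,D_\ES=0$ and $D_j'=\partial D_j/\partial\omega_j$, we obtain
\begin{align}
\frac{i\omega_\g}{\kappa}\frac{\partial\tilde h}{\partial t}&=C\,\tilde E_\EM\tilde E_\ES,\label{amp1}\\
iD_\EM'\frac{\partial\tilde E_\EM}{\partial t}&=C^*\,\tilde h\tilde E_\ES^*,\label{amp2}\\
\Big(iD_\ES'\frac{\partial}{\partial t}+D_\ES\Big)\tilde E_\ES&=C\,\tilde h\tilde E_\EM^* .\label{amp3}
\end{align}
Thus the three coefficients agree at any temperature, apart from the sign of an imaginary part that is entirely due to resonant particles. This part is absent to all orders of an expansion in the temperature.

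The result is not tied to the coordinate frame. The tetrad components used in Ref.\ \cite{BFME} differ from ours by real multiples of $hE$. Such a change of variables adds a real multiple of $D_\EM$ or $D_\ES$ to the coefficients in (\ref{amp2}) and (\ref{amp3}). It therefore leaves their real parts unchanged, and has no effect at all for undamped waves.

The wave energy densities are\footnote{Our $W_\g$ follows from the energy density stated below (\ref{EFE}). It is twice that of Ref.\ \cite{BFME}, where a compensating factor appears in the equation for $\tilde h$.}
\begin{equation}
W_\g=\omega_\g^2|\tilde h|^2/\kappa,\qquad W_j=\omega_jD_j'|\tilde E_j|^2 .
\end{equation}
In the absence of resonant particles $C$ and $D_\ES$ are real, and (\ref{amp1})--(\ref{amp3}) give the Manley--Rowe relations
\begin{equation}
-\frac1{\omega_\g}\frac{dW_\g}{dt}=\frac1{\omega_\EM}\frac{dW_\EM}{dt}=\frac1{\omega_\ES}\frac{dW_\ES}{dt}=2C\,{\rm Im}\big(\tilde h\tilde E_\EM^*\tilde E_\ES^*\big).
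\label{MR0}
\end{equation}
For decay into waves of positive energy, the growth rate $\Gamma$ is then given by
\begin{equation}
\Gamma^2=\frac{C^2|\tilde h|^2}{D_\EM'D_\ES'}\ge0 .
\label{growth0}
\end{equation}
Equation (\ref{MR0}) also covers the merging of a GW and a Langmuir wave into an EM wave, for which $\omega_\ES<0$. If that Langmuir wave is superluminal, there are no resonant particles at any temperature.

\section{Thermal corrections to the coupling coefficient}

To make (\ref{C}) more explicit we let $\bk_\ES=(k_x,0,k_{\ES,z})$ and $\bk_\EM=(-k_x,0,k_{\EM,z})$, with $\bn_\ES=\bk_\ES/k_\ES$. The matching condition shows that
\begin{equation}
\Delta\equiv\omega_\EM-k_{\EM,z}=k_{\ES,z}-\omega_\ES>0 .
\label{Delta}
\end{equation}
By reflection symmetry in $y$, the $\times$-polarization couples to $\bn_\EM=\hat{\mathbf y}$ and the $+$-polarization to $\bn_\EM=(k_{\EM,z},0,k_x)/k_\EM$. In the first case we have
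\begin{equation}
\begin{aligned}
d_\EM&=\frac{k_\EM^2-\omega_\EM^2}{\omega_\EM}\,v_y, &
S_\EM&=\frac1{\omega_\EM}\Big[v_x\oh_\EM-v_y^2\Big(k_x+\frac{v_x\Delta}{1-v_z}\Big)\Big],\\
d_\ES&=\frac{k_\ES^2-\omega_\ES\bk_\ES\cdot\bv}{k_\ES}, &
S_\ES&=\frac{v_y}{k_\ES}\Big[k_x+\frac{v_x(\Delta+\oh_\ES)}{1-v_z}\Big],
\end{aligned}
\label{dS}
\end{equation}
and $\bF_\EM\cdot\pol\cdot\bF_\ES=k_x\oh_\EM/(k_\ES\omega_\EM)$. The terms of the average in (\ref{C}) that lack a factor $v_y^2$ are independent of $\oh_\EM$. By isotropy we may there replace $v_x$ with $k_x\bk_\ES\cdot\bv/k_\ES^2$, after which they sum to $k_x\omega_\ES(1-D_\ES)/(k_\ES\omega_\EM)$. For arbitrary temperature we thus find
\begin{align}
C_\times={}&\frac{k_x}{k_\ES}\frac{\omega_\g-\omega_\ES D_\ES}{\omega_\EM}
+\frac1{k_\ES\omega_\EM}\bigg\langle\frac{q^2v_y^2}{m\,\oh_\EM\oh_\ES}\bigg\{\frac{k_\EM^2-\omega_\EM^2}{\oh_\EM}\Big[k_x+\frac{v_x(\Delta+\oh_\ES)}{1-v_z}\Big]\nonumber\\
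&\hspace{4.6cm}-\frac{k_\ES^2-\omega_\ES\bk_\ES\cdot\bv}{\oh_\ES}\Big[k_x+\frac{v_x\Delta}{1-v_z}\Big]\bigg\}\bigg\rangle .
\label{Cx}
\end{align}
With $D_\ES=0$, the first term is the cold coefficient of Refs.\ \cite{BM1999,BFME}.

Next we consider thermal electrons with immobile ions, and expand in $v_t^2=T/m$, assuming $v_t\ll1$ and $k_\ES v_t\ll\omega_p$, where $\omega_p^2=nq^2/m$. In the last term of (\ref{Cx}) we may put $v_y^2\to v_t^2$, and otherwise $\bv=0$, $\omega_\ES=\omega_p$ and $\omega_\EM^2-k_\EM^2=\omega_p^2$. This gives
\begin{equation}
C_\times=\frac{k_x}{k_\ES}\Big[\frac{\omega_\g}{\omega_\EM}-v_t^2\Big(\frac{k_\ES^2}{\omega_\EM^2}+\frac{\omega_p^3}{\omega_\EM^3}\Big)\Big]+O(v_t^4),
\label{CxT}
\end{equation}
where the leading term is evaluated on the warm dispersion relations. As a check, the same result follows by expanding the GW coefficient that was computed directly from the Vlasov equation in Ref.\ \cite{BFME}. The EM coefficient printed there has a different term of order $v_t^2$, and should be replaced by the present one.

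For the $+$-polarization, the terms of (\ref{C}) with a factor $v_x^2-v_y^2$ average to zero at order $v_t^2$. The remaining ones reproduce $C_\times$ multiplied by the $x$-component of $\bn_\EM$, except for the term $-k_x^2\,\bv\cdot\bn_\EM/(k_\ES\omega_\EM)$ in $\bF_\EM\cdot\pol\cdot\bF_\ES$. Evaluating it with $\bk_\ES\cdot\bn_\EM=\omega_\g k_x/k_\EM$, we obtain
\begin{equation}
C_+=\frac{k_{\EM,z}}{k_\EM}\,C_\times-v_t^2\,\frac{\omega_\g k_x^3}{k_\EM k_\ES\,\omega_\EM^2}+O(v_t^4).
\label{CpT}
\end{equation}
In a cold plasma this polarization cannot excite an EM wave at right angles to the GW. According to (\ref{CpT}), thermal motion removes this selection rule.

\section{Wave-particle interaction}
\label{sec:wp}

For a decay process we have $\omega_\ES>0$, and (\ref{Delta}) then implies $k_\ES>\omega_\ES$. A thermal plasma therefore always contains particles with $\oh_\ES=0$, and their effect need not be small. When the damping is strong, the field at $K_\ES$ is a forced oscillation of order $\tilde h\tilde E_\EM^*$. Terms proportional to $|\tilde h|^2|\tilde E_\EM|^2$ are then as large as the cubic ones, and must be kept in the GW and EM equations. The other quartic terms are of higher order in $\tilde h$ or in the plasma wave amplitudes. From now on the field at $K_\ES$ may have any polarization and need not satisfy a dispersion relation. We assume that $K_\g+K_\EM$ is not an eigenmode of the plasma.

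Let $\mathcal S_j$ be the field equation of wave $j$, projected on the conjugate amplitude and with the slow time derivative left out. To cubic order we have e.g.\ $\mathcal S_\g=-C\tilde h^*\tilde E_\EM\tilde E_\ES$. As in (\ref{amp1})--(\ref{amp3}), the energy of an eigenmode changes at the rate
\begin{equation}
\frac{dW_j}{dt}=-2\omega_j\,{\rm Im}\,\mathcal S_j .
\label{power}
\end{equation}
For a forced oscillation $\mathcal S_j=0$ to the present order, and (\ref{power}) can be used with the left hand side put to zero.

As a first step we need the second order velocity. From (\ref{EL2}) and (\ref{second}),
\begin{equation}
w_{12}=-\hh_1\cdot w_2-\hh_2\cdot w_1-\frac{K_{12}}{\sigma_{12}}\,w_1\cdot w_2+\frac{K_1\cdot w_2}{\sigma_2}\,w_1+\frac{K_2\cdot w_1}{\sigma_1}\,w_2 .
\label{w12a}
\end{equation}
Differentiating (\ref{w1}) gives $\partial w_j^a/\partial u^b=-K_j^aw_{jb}/\sigma_j-(\hh_j)^a{}_b$, and hence (\ref{w12a}) can be written
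\begin{equation}
w_{12}=\mathcal W(K_{12},-m\,w_1\cdot w_2)+\frac{\sigma_{12}}{\sigma_1\sigma_2}\big[(K_1\cdot w_2)\,w_1+(K_2\cdot w_1)\,w_2\big].
\label{w12}
\end{equation}
Apart from a term that vanishes at resonance, a beat thus acts on the particles as a linear wave. For the beat between $\g$ and $\overline{\EM}$ we define $\ell_{\rm b}=-m\,w_\g\cdot w_\EM^*$. Using (\ref{products}), the total interaction at $K_\ES$ is
\begin{equation}
\Lambda\equiv\ell_\ES+\ell_{\rm b}=-iq\gamma\Big(\frac{\bv\cdot\tilde{\mathbf E}_\ES}{\omega_\ES}+\frac{S_\EM}{\oh_\EM}\,\tilde h\tilde E_\EM^*\Big),
\label{Lambda}
\end{equation}
where $\tilde{\mathbf E}_\ES$ is the vector amplitude of the field.

Next we locate the poles at $\sigma_\ES=0$. They occur in (\ref{M2}), in the product $-m\,w_\ES\cdot w_{\bar\g\,\EM}$ of (\ref{M3a}) and its conjugate, and in the product $-m\,w_{\g\,\overline{\EM}}\cdot w_{\bar\g\,\EM}$ of (\ref{M4}). The last term of (\ref{w12}) cancels the pole of any factor $\mathcal W$ that it multiplies. Writing $K=K_\ES$ and $\sigma=\sigma_\ES$, every singular term is therefore of the form
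\begin{equation}
-m\,\mathcal W(K,\ell^*)\cdot\mathcal W(K,\ell')=\frac1m\,K\cdot\partial\Big(\frac{\ell^*\ell'}{\sigma}\Big)-\frac1m\,\partial\ell^*\cdot\partial\ell' ,
\label{singular}
\end{equation}
where $\ell$ and $\ell'$ are $\ell_\ES$ or $\ell_{\rm b}$. For $\omega_\ES\pm i0$, the factor $1/\sigma$ is its principal value plus $\pm i\pi\delta(\sigma)$. The resonant contribution to the average of (\ref{singular}) is then $\pm iI(\ell,\ell')$, with the Hermitian form
\begin{equation}
I(\ell,\ell')=\Big\langle\frac\pi m\,K\cdot\partial\big[\ell^*\ell'\delta(\sigma)\big]\Big\rangle
=-\pi\sum_sn_s\int\ell^*\ell'\,\delta(\oh_\ES)\,\bk_\ES\cdot\nabla_{\mathbf p}f_s\,\frac{d^3p}{\gamma^2}.
\label{I}
\end{equation}
To obtain the last expression we write $d^3p/\gamma=2m^3\delta(u\cdot u+1)\,d^4u$ on the future sheet and integrate by parts. The derivative of the mass shell delta function carries a factor $\sigma$, and does not contribute.

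The remaining quartic terms are of four kinds:
\begin{enumerate}
\item[(i)] the terms $L_j'''$ of (\ref{M4}), and the regular and principal value parts of the product just considered;
\item[(ii)] the term of order $h^2$ in (\ref{Maxwell});
\item[(iii)] the particle motion and the EM field driven at $K_\g+K_\EM$, which is timelike and has no resonant particles;
\item[(iv)] the particle motion and the EM field driven at zero frequency.
\end{enumerate}
A driven field contributes the product of two cubic responses and an inverse linear response. The terms (iv) are finite, since for them $K_J$ is proportional to $i\eta(1,\mathbf 0)$, so that $K_J/\sigma_J=-(1,\mathbf 0)/\gamma$ in (\ref{w1}), (\ref{M3}) and (\ref{w12a}). The linear response to a uniform vector potential is $-\langle q^2(1-v^2/3)/m\rangle$, which is real and nonzero. Thus none of (i)--(iv) depends on how $\eta\to0$. Their sum is symmetric in the waves $\g$, $\bar\g$, em and $\overline{\EM}$, and complex conjugation merely permutes these. Consequently the sum is real, and gives only frequency shifts.

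Let $V$ be the cubic response for the waves $\bar\g$, em and es, taken as a principal value. The contour is $\omega_\ES+i0$ in the GW and ES equations and $\omega_\ES-i0$ in the EM equation, for the reason given in Sec.\ \ref{sec:ww}. Up to real terms we then have
\begin{equation}
\mathcal S_\g=V+iI(\ell_{\rm b},\Lambda),\qquad
\mathcal S_\EM=V^*-iI(\Lambda,\ell_{\rm b}),\qquad
\mathcal S_\ES=V^*+iI(\ell_\ES,\Lambda).
\end{equation}
It follows that ${\rm Im}\,\mathcal S_\EM=-{\rm Im}\,\mathcal S_\g$ and ${\rm Im}\,\mathcal S_\ES=-{\rm Im}\,\mathcal S_\g+I(\Lambda,\Lambda)$. Inserting this in (\ref{power}) we obtain the Manley--Rowe relations for a hot plasma,
\begin{equation}
-\frac1{\omega_\g}\frac{dW_\g}{dt}=\frac1{\omega_\EM}\frac{dW_\EM}{dt}=\frac1{\omega_\ES}\Big(\frac{dW_\ES}{dt}+Q\Big),
\label{MR}
\end{equation}
where, with $\epsilon=\gamma m$,
\begin{equation}
Q=2\omega_\ES I(\Lambda,\Lambda)=-2\pi\omega_\ES^2\sum_sn_s\int|\Lambda|^2\,\delta(\oh_\ES)\,\frac{df_s}{d\epsilon}\,\frac{d^3p}{\gamma^2}.
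\label{Q}
\end{equation}
Together with (\ref{matching}) this gives the energy conservation law
\begin{equation}
\frac d{dt}\,(W_\g+W_\EM+W_\ES)=-Q .
\label{energy}
\end{equation}
Here $Q$ is the power absorbed by the resonant particles, and it is non-negative whenever the $f_s$ decrease with energy. The two terms of (\ref{Lambda}) describe Landau damping and the induced conversion of a GW into an EM wave on a particle, i.e.\ the gravitational analogue of Compton scattering anticipated in Ref.\ \cite{BM1999}. The imaginary part of $C$ is their interference. According to (\ref{MR}), one photon is created for each graviton lost, at any temperature. The remaining energy $\hbar\omega_\ES$ goes either to a plasmon or to a resonant particle.

Finally we compute the growth rate when the field at $K_\ES$ is forced, i.e.\ when the growth is slow compared with the relaxation of that field. The field is then
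\begin{equation}
\tilde{\mathbf E}_\ES=\tilde h\tilde E_\EM^*\sum_\alpha\frac{C_\alpha}{D_\alpha}\,\bn_\alpha .
\end{equation}
The sum runs over the longitudinal and the two transverse polarizations. The function $D_\alpha$ is (\ref{Des}) or (\ref{Dem}) evaluated at $K_\ES$, and $C_\alpha$ is (\ref{C}) with $\bn_\ES=\bn_\alpha$. The two EM polarizations introduced below (\ref{Delta}) do not mix at order $|\tilde h|^2$, by reflection symmetry. For each of them (\ref{MR}) gives $dW_\EM/dt=\omega_\EM Q/\omega_\ES$. For Synge--J\"uttner distributions, where $df_s/d\epsilon=-f_s/T_s$, the amplitude growth rate is thus
\begin{equation}
\Gamma=\frac{\pi\omega_\ES|\tilde h|^2}{D_\EM'}\sum_s\frac{n_sq_s^2}{T_s}\int\bigg|\frac{S_\EM}{\oh_\EM}+\sum_\alpha\frac{C_\alpha\,\bv\cdot\bn_\alpha}{\omega_\ES D_\alpha}\bigg|^2\delta(\oh_\ES)\,f_s\,d^3p .
\label{growth}
\end{equation}
The EM wave has positive energy, $D_\EM'>0$, and therefore $\Gamma\ge0$ for all $\omega_\EM<\omega_\g$. Close to a weakly damped Langmuir resonance the longitudinal term dominates. Equation (\ref{growth}) then reduces to $\Gamma=|C\tilde h|^2\,{\rm Im}\,D_\ES/(D_\EM'|D_\ES|^2)$, in agreement with (\ref{amp2})--(\ref{amp3}).

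For the $\times$-polarization with $\bn_\EM=\hat{\mathbf y}$, the growth rate is in fact strictly positive for every direction of the EM wave. By (\ref{dS}), the expression inside the modulus is a polynomial in $v_y$, whose quadratic coefficient vanishes only on the line $k_x(1-v_z)+v_x\Delta=0$ in the $(v_x,v_z)$-plane. This line passes through the point $(0,1)$. The resonance line $k_xv_x+k_{\ES,z}v_z=\omega_\ES$ does not, because of (\ref{Delta}). The two lines thus have at most one point in common, and the integrand of (\ref{growth}) is nonzero almost everywhere on the resonant surface.

\section{Anisotropic and magnetized plasmas}
\label{sec:mag}

We now add a uniform magnetic field $\mathbf B_0$ of arbitrary direction, with field tensor $F^{(0)}_{ab}$, and let the distributions be gyrotropic. The unperturbed orbits $y(\tau)$ are helices. The extra term $\frac12qF^{(0)}_{ab}x^a\dot x^b$ in the Lagrangian is quadratic. Hence the products $m\,w\cdot w_J$ in (\ref{EL1}) and (\ref{EL2}) are simply replaced by
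\begin{equation}
\mathcal B[\zeta,\xi_J]=m\,\dot\zeta\cdot\dot\xi_J+\tfrac12qF^{(0)}_{ab}\big(\zeta^a\dot\xi_J^b+\xi_J^a\dot\zeta^b\big),
\end{equation}
which is again symmetric. A product with vanishing total wave vector is now periodic in $\tau$ rather than constant. Its derivative vanishes when averaged over the gyrophase, and this average is contained in $\langle\cdots\rangle$. The steps leading to (\ref{M2}) and (\ref{M3a}) can therefore be repeated, and give
\begin{equation}
\langle M_{12}\rangle=-\langle\mathcal B[\xi_1,\xi_2]\rangle
\end{equation}
and
\begin{equation}
\langle M_{123}\rangle=\sum_{\rm cyc}\Big\langle e^{iK_1\cdot y}\Big[m\,\dot\xi_2\cdot\hh_1\cdot\dot\xi_3-(K_1\cdot\xi_2)(K_1\cdot\xi_3)\,\ell_1
+i\big((K_1\cdot\xi_2)\,\dot\xi_3+(K_1\cdot\xi_3)\,\dot\xi_2\big)\cdot\partial\ell_1\Big]\Big\rangle .
\label{M3mag}
\end{equation}
Only the linear displacements enter. To find them we expand the force $\partial L_j/\partial x-(d/d\tau)\,\partial L_j/\partial\dot x$ along the helix as $\sum_n\mathcal F_{jn}\exp(i\sigma_{jn}\tau)$. Here $\sigma_{jn}=K_j\cdot\bar u+nqB_0/m$, and $\bar u$ is the gyro-averaged four-velocity. Then
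\begin{equation}
\xi_j=-\sum_n\big(m\sigma_{jn}^2+iq\sigma_{jn}F^{(0)}\big)^{-1}\mathcal F_{jn}\,e^{i\sigma_{jn}\tau}.
\end{equation}
We assume that the $f_s$ vanish in a neighbourhood of the resonances $\sigma_{jn}=0$ of the three waves. The contours are then immaterial, and the linear response is Hermitian.

The new feature is that the GW couples linearly to the EM field. We write the linear operator at $K_\g$ in blocks $\mathcal D_{hh}$, $\mathcal D_{ha}$, $\mathcal D_{ah}=\mathcal D_{ha}^\dagger$ and $\mathcal D_{aa}=\mathcal D_{aa}^\dagger$, using the temporal gauge. Provided that $K_\g$ is not itself a plasma eigenmode, the GW is accompanied by the potential $a_\g=-\mathcal D_{aa}^{-1}\mathcal D_{ah}\hh_\g$. The corrections to its dispersion relation and energy are of relative order $\kappa$, and are dropped as before. Two plasma waves 1 and 2 with $K_1+K_2=K_\g$ produce a nonlinear stress $\mathcal N_h$ and a nonlinear current $\mathcal N_a$. Eliminating the potential, the projected source of the GW becomes
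\begin{equation}
\hh_\g^\dagger\big(\mathcal N_h-\mathcal D_{ha}\mathcal D_{aa}^{-1}\mathcal N_a\big)=\hh_\g^\dagger\mathcal N_h+a_\g^\dagger\mathcal N_a .
\end{equation}
The right hand side equals
\begin{equation}
V=\langle M_{12\bar\g}\rangle-\tilde{\mathbf E}_1\cdot\hh_\g^*\cdot\tilde{\mathbf E}_2-\tilde{\mathbf B}_1\cdot\hh_\g^*\cdot\tilde{\mathbf B}_2 ,
\end{equation}
where the wave $\g$ carries both $\hh_\g$ and $a_\g$. The same pair drives the plasma waves, so by the symmetry of (\ref{M3mag}) their projected sources are both $V^*$. From (\ref{power}) we then find
\begin{equation}
-\frac1{\omega_\g}\frac{dW_\g}{dt}=\frac1{\omega_1}\frac{dW_1}{dt}=\frac1{\omega_2}\frac{dW_2}{dt}=2\,{\rm Im}\,V
\end{equation}
for any two plasma eigenmodes and any angles of propagation. For $\mathbf B_0=0$ the same argument, with (\ref{M3}) in place of (\ref{M3mag}), applies to arbitrary anisotropic distributions without resonant particles.

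\section{Summary and conclusion}

We have studied the coupling of a GW to two plasma waves in a relativistic Vlasov plasma, without restriction on the temperature. The three amplitude equations contain one coefficient, Eq.\ (\ref{C}), and the symmetry holds for each particle orbit separately. The difficulty met in Refs.\ \cite{BM1999,BFME} was thus algebraic, and does not reflect a lack of Hamiltonian structure. The one real thermal modification of the Manley--Rowe relations comes from resonant particles, which are always present in the decay process. It is given by the term $Q$ in Eq.\ (\ref{MR}), which leaves the balance between gravitons and photons intact and leads to the energy conservation law (\ref{energy}). The growth rate of the decay in a thermal plasma is non-negative both for weak damping, Eq.\ (\ref{growth0}), and for strong damping, Eq.\ (\ref{growth}). Furthermore, the symmetry survives anisotropy and an external magnetic field when there are no resonant particles.

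The results are leading order in the wave amplitudes, and share the flat background of the earlier works. The GW itself curves the background on a scale of order $1/(\omega_\g|\tilde h|)$, so the growth rates should be read as local rates of transfer. Following the instability over many e-foldings would require that this curvature be included. It also remains to extend Eq.\ (\ref{MR}) to a magnetized thermal plasma, where all three waves can be cyclotron resonant.

\end{document}
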